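\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lm}{Lemma}[section]
\newtheorem{rmk}{Remark}[section]

\allowdisplaybreaks
\numberwithin{equation}{section}

\def\Z{{\mathbb Z}}
\def\C{{\mathfrak C}}
\def\m{{\mathfrak m}}
\def\Po{{\mathbb P}}
\def\E{{\mathbb E}}
\def\Eh{\hat{\mathbb E}}
\def\Pq{{\mathrm P}}
\def\Eq{{\mathrm E}}
\def\A{{\cal A}}
\def\B{{\cal B}}
\def\D{{\cal D}}
\def\G{{\cal G}}
\def\K{{\cal K}}
\def\R{{\cal R}}
\def\En{{\cal E}}
\def\Sub{{\cal S}}
\def\1{{\mathbf 1}}
\def\Cap{{\rm Cap}}
\def\eps{\varepsilon}
\let\phi=\varphi
\def\qed{\hfill\rule{.2cm}{.2cm}\medskip}
\def\step#1{\medskip\noindent{\it #1}\ }

\begin{document}

\title{Scaling limits of random walks trapped by a dependent environment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a reversible nearest-neighbor random walk on $\Z^d$, $d\ge2$,
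whose conductances and site weights form a stationary field with stretched
exponential mixing. No ellipticity, moment or tail assumption is made. We prove
that in almost every environment the walk behaves, on large scales, as a Brownian
motion time-changed by the inverse of an independent subordinator with
deterministic law. For the walk attracted by subcritical percolation clusters,
the limit is Brownian up to and including the critical attraction, and the
subsequential limits beyond it are semistable. In dimension two, for all but
finitely many parameters of the subdiffusive phase, this walk has no scaling
limit under any normalization.
\end{abstract}

\section{Introduction and results}

The environments of this paper are defined as follows. Let $d\ge2$. Every
nearest-neighbor edge $x\sim y$ of $\Z^d$ carries a conductance
$c_{xy}=c_{yx}\in(0,\infty)$, and every site a weight $\tau_x\in(0,\infty)$.
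The collection $\omega=(c,\tau)$ has a translation invariant law~$\Po$.
Distances are measured in the $L_\infty$ norm $\|\cdot\|$, the closed balls are
denoted by $B(x,r)$, and $B(r)=B(0,r)$. Let ${\cal F}_U$ be generated by the
variables $\tau_x$ and $c_{xy}$ with $x\in U$. Our only assumption is that, for
some $a,C>0$ and all finite sets $U,U'$ at distance~$r$,
\begin{equation}\label{mix}
|\Po[F\cap F']-\Po[F]\Po[F']|\le C\,|U\cup U'|\,e^{-r^a},
\qquad F\in{\cal F}_U,\ F'\in{\cal F}_{U'}.
\end{equation}
This holds, for instance, if for every $r$ the environment at $x$ coincides,
outside an event of probability $Ce^{-r^a}$, with a function of i.i.d.\
variables indexed by $B(x,r)$.

Given $\omega$, let $X$ be the Markov chain that jumps from $x$ to $y\sim x$ at
rate $c_{xy}/\tau_x$. Its quenched law and expectation, starting from~$x$, are
$\Pq_x$ and~$\Eq_x$. In the case $\tau_x=\sum_{y\sim x}c_{xy}$ we also consider
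the discrete time walk~$\xi$ with transition probabilities $c_{xy}/\tau_x$, and
put $\xi(t)=\xi(\lfloor t\rfloor)$.

Next, we describe the limits. A function $\phi>0$ on $(0,\infty)$ is a complete
Bernstein function if it is the Laplace exponent of a (possibly killed)
subordinator $\Sub$ whose L\'evy measure has a completely monotone density.
Equivalently, $1/\phi$ is a Stieltjes function. This class is closed under
positive finite pointwise limits; see~\cite[Chapters 6 and 7]{SSV}. Let $\B$ be
a Brownian motion with covariance matrix $\Sigma$, independent of~$\Sub$, and
put
\[
Z_\phi(t)=\B(\Sub^{-1}(t)),\qquad \Sub^{-1}(t)=\inf\{s:\Sub(s)>t\}.
\]
For $\phi(s)=s$ this is $\B$ itself, and for $\phi(s)=s^\alpha$, $0<\alpha<1$,
it is the fractional kinetics process.

\begin{theo}\label{main}
Let $d\ge2$ and assume~(\ref{mix}). There exist a positive definite
matrix~$\Sigma$ and a complete Bernstein function~$\psi$ with $\psi(0+)=0$, both
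deterministic, such that the following holds for $\Po$-a.e.~$\omega$. Whenever
$T_j\to\infty$ and
\begin{equation}\label{sub}
\psi(s/T_j)/\psi(1/T_j)\to\phi(s)\quad\mbox{for all }s>0,
\end{equation}
the finite-dimensional distributions of
$\big(\psi(1/T_j)^{1/2}X(T_jt)\big)_{t>0}$ under~$\Pq_0$ converge to those
of~$Z_\phi$. If $\phi$ is unbounded, the convergence holds in law for the
locally uniform topology on $[0,\infty)$. The same is true for~$\xi$. Moreover,
$\psi(\lambda)/\lambda\to\E\tau_0\in(0,\infty]$ as $\lambda\to0$.
\end{theo}

Since $\psi$ is concave and increasing, every sequence $T_j\to\infty$ has a
subsequence satisfying~(\ref{sub}). So the theorem describes all limit points,
and they are the same as those of the single process~$Z_\psi$. The function
$\psi$ is given by
\begin{equation}\label{psi}
\frac1{\psi(\lambda)}=\E\Big[\theta(0)\,\Eq_0\int_0^\infty e^{-\lambda t}\,
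\frac{\theta(X_t)}{\tau_{X_t}}\,dt\Big],
\end{equation}
where $\theta$ is a stationary weight of mean one, constructed in
Lemma~\ref{skeleton}. If $c$ and $\tau$ are bounded from below, one can take
$\theta\equiv1$.

Our second result concerns the model of Popov and Vachkovskaia~\cite{PV}. Take
site percolation with parameter $0<p<p_{cr}$, let $\C(x)$ be the open cluster
of~$x$ (empty if $x$ is closed), and for $\beta>0$ put
\[
c_{xy}=e^{\beta(|\C(x)|+|\C(y)|)},\qquad \tau_x=\sum_{y\sim x}c_{xy}.
\]
Thus $\xi$ chooses a neighbor $y$ with probability proportional to
$e^{\beta|\C(y)|}$. The limit
$\zeta=-\lim k^{-1}\log\Po[|\C(0)|=k]$ exists and belongs to $(0,\infty)$,
see~\cite{Gr,KS}; in particular, (\ref{mix}) holds. Let $\beta_c=\zeta/2$ and
$\alpha=\min\{1,\beta_c/\beta\}$.

\begin{theo}\label{perc}
For this model, in any dimension $d\ge2$,
\begin{equation}\label{ratio}
\lim_{\lambda\to0}\psi(e^{2\beta}\lambda)/\psi(\lambda)=e^{2\beta\alpha},
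\end{equation}
so that $\psi(1/T)^{-1/2}=T^{\alpha/2+o(1)}$. For $\Po$-a.e.\ $\omega$,
\begin{itemize}
\item[(i)] if $\beta\le\beta_c$, then $\psi(1/T)^{1/2}\xi(T\,\cdot)$ converges
in law to $\B$;
\item[(ii)] if $\beta>\beta_c$, then every sequence of times tending to infinity
has a subsequence along which $\psi(1/T)^{1/2}\xi(T\,\cdot)$ converges in law,
and every limit is a process $Z_\phi$ with $\phi(e^{2\beta}s)=e^{\zeta}\phi(s)$;
that is, $\Sub$ is semistable of index~$\alpha$;
\item[(iii)] if $d=2$ and $\beta>\beta_c$ is outside a finite set depending only
on~$p$, there is no normalization $b(T)$ for which the finite-dimensional
distributions of $\xi(T\,\cdot)/b(T)$ converge to those of a nonzero process.
\end{itemize}
\end{theo}

Convergence to the fractional kinetics process was proved in~\cite{BC} for
Bouchaud's trap model, where $c\equiv1$ and the $\tau_x$ are i.i.d.\ with a power
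tail. It was extended in~\cite{BaC,Ce,GS,Mo} to the asymmetric trap model and to
i.i.d.\ heavy-tailed conductances bounded from below. For general i.i.d.\
conductances, the diffusively rescaled walk~$\xi$ converges to a Brownian motion,
which degenerates if their mean is infinite~\cite{ABDH,BD}. The result closest in
spirit to Theorem~\ref{main} is that of \v Cern\'y and Wassmer~\cite{CW}: a
randomly trapped random walk in $d\ge2$ can only converge to Brownian motion or
to fractional kinetics. That theorem is annealed, and concerns i.i.d.\ traps
which do not influence the trajectory. In all these works a deep trap is a single
site or edge of an environment built from independent variables. In
Theorem~\ref{main} the traps may be extended sets of any shape, formed by large
and small conductances together, and they deflect the walk as well as delay it.
The theorem fails for $d=1$, see~\cite{FIN}, and strong correlations can also
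produce quite different limits~\cite{ABK}.

In~\cite{PV} the displacement exponent of the attracted walk was shown to be
$1/2$ for small~$\beta$ and less than $1/2$ for large~$\beta$; a variant with a
drift is studied in~\cite{CS}. The authors of~\cite{PV} compared their model
with a trap model having polynomial tails. The obstacles they pointed out were
the dependence of the environment and the fact that $\xi$ is not a time change of
the simple random walk. Theorem~\ref{perc} confirms the comparison, with one
correction: cluster sizes are integers, and this remains visible in the limit. A
similar lattice effect is known for biased walks on trees~\cite{BFGH}. We do not
know whether~(iii) holds for $d\ge3$.

The proof of Theorem~\ref{main} does not identify the traps. We introduce a
second clock, for which the walk is diffusive, and kill the walk at a small
rate~$\lambda$ in real time. The main step is to show that the lifetime, read on
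the second clock, is asymptotically exponential with rate~$\psi(\lambda)$. The
condition $d\ge2$ enters through the fact that small sets have small capacity.
This is the mechanism behind the constant potential that appears in the
homogenization of perforated domains~\cite{CM}.

\section{Proof of Theorem~\ref{main}}

Below, $C$ and $a$ are positive constants depending only on $d$ and $\Po$, which
may change from line to line. A function of the environment is identified with
the stationary field obtained by shifting it. Put
\[
Lg(x)=\sum_{y\sim x}c_{xy}(g(y)-g(x)),\qquad
\Gamma g(x)=\sum_{y\sim x}c_{xy}(g(y)-g(x))^2,
\]
and $\En(g)=\frac12\sum\Gamma g$. We write $\En_U$ for the part of $\En$ that
comes from the edges inside~$U$. For any $f$ and any finitely supported~$g$,
\begin{equation}\label{id}
\En(gf)+\sum g^2fLf=\sum_{{\rm edges}\ xy}c_{xy}f(x)f(y)(g(x)-g(y))^2 .
\end{equation}

\step{Step 1: the second clock.}
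This clock will run only on the well-behaved part of the lattice.

\begin{lm}\label{skeleton}
There are a constant $K$, a stationary field $D\ge3$ and shift-covariant maps
$x\mapsto\hat x$, $x\mapsto x^*$ such that, with $\theta(z)=|\{x:\hat x=z\}|$ and
$\G=\{\theta\ge1\}$, the following holds.
\begin{itemize}
\item[(a)] $\|\hat x-x\|\le D(x)\wedge D(\hat x)$,
$\|x^*-x\|\le D(x)\wedge D(x^*)$ and $\theta\le D$. If $z\in\G$, then
$\hat z=z$, $\tau_z\ge1/K$, and the components of $\Z^d\setminus\G$ adjacent to
$z$ lie in $B(z,D(z))$.
\item[(b)] If $x\sim y$, then $\hat x$ and $\hat y$ are joined in $B(x,D(x))$ by
a path with conductances at least $1/K$.
\item[(c)] If $x\sim y$ and $x^*\ne y^*$, then $\|x^*-y^*\|\le D(x)\wedge D(y)$,
and one of $x,y$ belongs to $\G$ and has all incident conductances at most~$K$.
\item[(d)] $\Po[D(0)>r]\le Ce^{-r^a}$, and (\ref{mix}) remains true when
$\hat x,x^*,\theta(x),D(x)$ are added to the environment at~$x$.
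\end{itemize}
If $c$ and $\tau$ are bounded from below, one can take $\hat x=x$.
\end{lm}

\step{Proof.}
Call $x$ good if $\tau_x\ge1/K$ and all incident conductances lie in $[1/K,K]$,
and bad otherwise. Sites at distance one are called $*$-adjacent. We use a
recursion as in~\cite{Go}. Let $\rho_r$ be the probability that a $*$-path of bad
sites leads from $B(r)$ out of $B(2r)$. Covering the spheres of radii $10r$ and
$20r$ by boundedly many balls of radius~$r$, we get from~(\ref{mix})
\[
\rho_{10r}\le C_1\rho_r^2+Cr^de^{-r^a}.
\]
Fix $1<b<\min\{2,10^a\}$. If first $r$ and then $K$ are large enough, induction
gives $2C_1\rho_{10^kr}\le\exp(-b^k)$. So the diameters of the bad $*$-clusters
have stretched exponential tails.

The filling $F$ of a bad $*$-cluster consists of the sites that cannot be joined
to infinity by a nearest-neighbor path avoiding the cluster. It is $*$-connected.
Let $\partial F$ be the set of sites outside $F$ that are $*$-adjacent to $F$,
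or, equivalently, to the cluster. These sites are good, and $\partial F$ is
nearest-neighbor connected by a theorem of Kesten (see~\cite{T}). Hence a filling
that meets $\partial F$ contains all of $\partial F$, and therefore strictly
contains~$F$. By the Borel--Cantelli lemma each site lies in finitely many
fillings. Call the maximal fillings {\it holes}. It follows that if $F$ is a
hole, no other hole meets $F\cup\partial F$.

Outside the holes put $\hat x=x^*=x$. For $x$ in a hole $F$, let $x^*$ be the
lexicographically first site of $F$, and let $\hat x$ be the first site of
$\partial F$ on the ray $x+ke_1$, $k\ge0$. Let $D(x)$ be $3$ plus the largest
diameter of a hole containing $x$ or one of its neighbors. Then (a) and (c) are
immediate, and for (b) one uses the edge $xy$ or a path in~$\partial F$. The tail
of $D$ is bounded by a union bound over clusters. On $\{D(x)\le r\}$ the new
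variables at $x$ can be computed from the bad clusters contained in $B(x,r)$,
which gives~(d). If $c$ and $\tau$ are bounded from below, (a)--(d) remain true
after $\hat x$ is replaced by~$x$.
\qed

Let $\Theta(t)=\int_0^t\theta(X_s)\tau_{X_s}^{-1}ds$, let $S$ be the
right-continuous inverse of $\Theta$, and put $Y_t=X_{S(t)}$. By a
{\it $\mu$-alarm\/} we mean the moment at which $\Theta$ reaches an independent
exponential level of mean $1/\mu$.

\begin{lm}\label{exit}
For $0<\mu\le1$ and $R\ge1$,
\[
\E\,\Pq_{\hat0}[X\mbox{ visits }B(R)^c\mbox{ before the $\mu$-alarm}]
\le CR^C\exp(-(R\sqrt\mu)^a).
\]
\end{lm}

\step{Proof.}
Let $f(x)$ be the quenched probability of this event starting from~$x$, so that
$Lf=\mu\theta f$ in $B(R)$. Suppose that $D\le k$ on $B(R)$ and $r+4k\le R$.
Apply~(\ref{id}) with $g(x)=g_0(\|x^*\|)$, where $g_0$ decreases linearly from
$1$ at $r+k$ to $0$ at $r+2k$. By~(c), every edge on which $g$ varies has an
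endpoint $x$ such that the increment of $g$ is at most $D(x)/k$ and
\[
\sum_yc_{xy}f(y)=\Big(\sum_yc_{xy}+\mu\theta(x)\Big)f(x)\le C\theta(x)f(x).
\]
Hence
\begin{equation}\label{agmon}
J(r):=\mu\sum_{B(r)}\theta f^2+\En_{B(r)}(f)\le
Ck^{-2}\sum_{B(r+4k)}D^2\theta f^2 .
\end{equation}
Put $k_0=(R\sqrt\mu)^{1/2}$. If $D\le k_0$ on $B(R)$, take $k=Ck_0/\sqrt\mu$ with
$C$ large. Then (\ref{agmon}) shows that $\sum_{B(r)}\theta f^2$ is multiplied by
at least $e$ when $r$ increases by $4k$. Thus
$f(\hat0)^2\le CR^{d+1}e^{-ak_0}$. The remaining event has probability at most
$CR^de^{-k_0^a}$.
\qed

In particular, $Y$ is a conservative Markov chain on~$\G$. It is reversible with
respect to~$\theta$, and its Dirichlet form is obtained by minimizing $\En$ over
extensions to $\Z^d\setminus\G$. We denote by $p_t(x,y)=\Pq_x[Y_t=y]/\theta(y)$
its heat kernel, and by $\|\cdot\|_\theta$ the norm of $\ell^2(\theta)$. Let
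$\hat\Po=\theta(0)\Po$; by stationarity, $\Eh F=\E F(\hat0)$. Under $\hat\Po$ the
environment seen from $Y$ is stationary, reversible and ergodic. Therefore
$S(t)\ge\int_0^t\tau_{Y_s}\theta(Y_s)^{-1}ds\to\infty$, so $X$ does not explode.

For large $N$ put $\ell=\ell(N)=(\log N)^\gamma$. Here $\gamma\ge2$ is fixed so
large that $\ell^a\ge\log^3N$ for the exponents $a$ of the two lemmas above. The
symbols $O(N^{-\infty})$ and $O(\ell^{-\infty})$ denote quantities bounded by a
deterministic function that decays faster than every power of $N$, respectively
of~$\ell$. From now on the environment includes the variables listed in~(d).

\begin{lm}\label{conc}
Consider at most $N^{10d}$ cubes $q$ of a grid of side $r\in[\ell,N^{10}]$. Let
$H_q\in[0,b]$ be determined by the environment within distance $2r$ of~$q$, and
let $h=\sum\E H_q$. Then, for $s\ge1$,
\[
\Po\Big[\Big|\sum H_q-h\Big|>C\sqrt{sbh}+Csb\Big]\le Ce^{-s}+O(N^{-\infty}).
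\]
\end{lm}

\step{Proof.}
Round the $H_q$ down to multiples of $bN^{-10d}$; this changes the sum by at
most~$b$. Split the cubes into $6^d$ classes, within each of which the regions of
dependence are at distance at least~$r$. Every variable takes at most $N^C$
values. So, by~(\ref{mix}) and induction, the joint law within a class differs
from the product law by $O(N^{-\infty})$ in total variation. Now apply
Bernstein's inequality.
\qed

\step{Step 2: the walk $Y$ is diffusive.}
Let $\R_N$ be the event that
\begin{itemize}
\item[(R1)] $D\le\ell$ on $B(N^3)$;
\item[(R2)] $\sum_qD^{2d+1}\le C|q|$ for every cube $q\subset B(N^3)$ of side at
least $\sqrt N$;
\item[(R3)] $\Pq_x[Y\mbox{ leaves }B(x,\ell\sqrt t)\mbox{ by time }t]\le
e^{-\log^2N}$ for all $x\in\G\cap B(N^3)$ and $1\le t\le N^3$.
\end{itemize}
By Lemmas~\ref{skeleton}--\ref{conc} (the last one applied to sums of
$(D\wedge\ell)^{2d+1}$ over cubes of side $\ell$), we have
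$\Po[\R_N^c]=O(N^{-\infty})$. For functions $g,G$ on $\Z^d$ put
$\hat g(x)=g(\hat x)$ and
\[
\D_U(G)=\sum_{x\in U}D(x)^{-2d-1}\sum_{y\sim x}(G(y)-G(x))^2 .
\]
Then $\sum\hat g^2=\|g\|_\theta^2$. By (b) and the Cauchy--Schwarz inequality,
\begin{equation}\label{comp}
\D_{\{x\}}(\hat g)\le C\sum_{z\in B(x,D(x))}(1+\|z-x\|)^{-d-1}\,\Gamma g(z).
\end{equation}
So $\D_{\Z^d}(\hat g)\le C\En(g)$, and $\E\D_{\{0\}}(\hat g)\le C\,\E\Gamma g$ if
the gradient of $g$ is stationary.

Let $r_0\in[\sqrt N,2\sqrt N)$ be a power of~$2$. On $\R_N$, if
$q\subset B(N^3)$ is a cube whose side $r\ge r_0$ is a power of~$2$, and $G_q$ is
the mean of $G$ on $q$, then
\begin{equation}\label{poinc}
\sum_q(G-G_q)^2\le C(r^2+N\ell^{2d+1})\,\D_q(G).
\end{equation}
Indeed, for $r=r_0$ this is the usual Poincar\'e inequality combined with~(R1).
For adjacent cubes $q',q''$ of side $r_0$, the Cauchy--Schwarz inequality
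and~(R2) give
\[
|G_{q'}-G_{q''}|\le r_0^{1-d}\sum_{q'\cup q''}|\nabla G|\le
Cr_0^{1-d/2}\D_{q'\cup q''}(G)^{1/2},
\]
and it remains to use the Poincar\'e inequality on the lattice of such cubes.

\begin{lm}\label{heat}
On $\R_N$, for large $N$, $x\in\G\cap B(N^2)$ and $N^{7/4}\le t\le N^3$,
\begin{equation}\label{diag}
\|p_t(x,\cdot)\|_\theta^2\le Ct^{-d/2}.
\end{equation}
If in addition $t\ge N^{15/8}$ and $\rho\ge\sqrt t$, then
\begin{equation}\label{tail}
F(\rho,t):=\Pq_x[Y\mbox{ leaves }B(x,\rho)\mbox{ by time }t]\le
Ce^{-a\rho/\sqrt t}+O(N^{-\infty}).
\end{equation}
\end{lm}

\step{Proof.}
Write $h(t)=\|p_t(x,\cdot)\|_\theta^2\le1$. By the spectral theorem, the energy
of $p_t(x,\cdot)$ is at most $h(t/2)/t$. Apply~(\ref{poinc}) to $\hat p_t$, which
has total mass one, in cubes of side $r\asymp\eps\sqrt t$, and use~(R3) outside
$B(N^3/2)$. For $t\ge C_\eps N^{3/2}$ we get
$h(t)\le C\eps^2h(t/2)+C_\eps t^{-d/2}$. Choose $\eps$ with $C\eps^2\le2^{-10d}$
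and iterate $\frac15\log_2N$ times. This proves~(\ref{diag}).

By (R3) we may assume that $\rho\le\ell\sqrt t$. Take $f$ and $J$ as
in~(\ref{agmon}), with $\mu=1/t$ and balls centered at~$x$, the largest one being
$B(x,\rho)$. Let $k=C\sqrt t$. Using (R1), (R2), (\ref{comp}), and (\ref{poinc})
in cubes of side $r_0$, we obtain
\[
\sum_{B(x,r)}D^2\theta f^2\le C\sum_{B(x,r+k)}\theta f^2+
N^{3/2}\En_{B(x,r+k)}(f)\le CtJ(r+k).
\]
Thus $J(r)\le e^{-1}J(r+5k)$ if the constant in $k$ is large. Also
$J(\rho-4k)\le C\rho^d/t$ by~(\ref{agmon}) and~(R2). Hence
$\sum_{B(x,0.8\rho)}\theta f^2\le C\rho^de^{-a\rho/\sqrt t}$. By the Markov
property at time $t/2$, the Cauchy--Schwarz inequality and~(\ref{diag}),
\[
F(\rho,t)\le F(0.8\rho,t/2)+C(\rho/\sqrt t)^{d/2}e^{-a\rho/\sqrt t}.
\]
We iterate this bound. Each step multiplies $\rho/\sqrt t$ by $0.8\sqrt2>1$. So
(R3) applies after $O(\log\ell)$ steps, during which the time stays above
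$N^{7/4}$.
\qed

\begin{lm}\label{qip}
There is a deterministic positive definite $\Sigma$ such that, $\hat\Po$-a.s.,
$n^{-1}Y_{n^2\cdot}$ converges in law to $\B$ under $\Pq_0$ as $n\to\infty$.
\end{lm}

\step{Proof.}
We use the corrector method (see~\cite{Bi}), with the bootstrap of~\cite{BP}. By
(c) and (d), the field $y^*-x^*$, $x\sim y$, has finite mean energy. Project it
on the orthogonal complement of the gradients of bounded stationary functions of
finite mean energy. The projection is the gradient of a function~$\Phi$. Testing
against functions supported on $\{\sum_yc_{0y}\le k\}$ shows that $L\Phi=0$.
Moreover, for each $\eps>0$ the function $\Phi(x)-x^*$ is the sum of a bounded
function and a function $u$ with stationary gradient and $\E\Gamma u\le\eps^2$.

Let $Q_R=[-R/2,R/2)^d$, where $R$ is a power of~$2$. By (\ref{comp}),
(\ref{poinc}) and the ergodic theorem, a.s.\ for large $R$ the mean square
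deviation of $\hat u$ from its average over $Q_R$ is at most $C\eps^2R^2$.
Telescoping over $R$, this average is eventually at most $C\eps R$ in absolute
value. Consequently, $\chi(x)=\Phi(x)-x$ satisfies
$\sum_{B(R)}\theta|\chi|^2=o(R^{d+2})$. In particular,
$\chi_R:=\max_{\G\cap B(R)}|\chi|=O(R^{1+d/2})$.

Start $Y$ at $x\in\G\cap B(R)$, and stop the martingale $\Phi(Y)$ at time
$(\delta R)^2$ or upon leaving $B(x,R/2)$. Lemma~\ref{heat} with $N=R$ gives
\[
\chi_R\le C\delta R+o(R)+(Ce^{-a/\delta}+o(1))\chi_{2R}.
\]
For small $\delta$ the last coefficient is less than $2^{-d-1}$, and iteration
yields $\limsup\chi_R/R\le C\delta$. So $\chi_R=o(R)$. The martingale $\Phi(Y)$
has stationary ergodic square integrable increments under the law averaged
over~$\hat\Po$. By the ergodic theorem, the martingale functional central limit
theorem applies to it for a.e.~$\omega$, with a deterministic covariance. As
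$\chi_R=o(R)$, the same limit holds for~$Y$. By~(\ref{diag}) the law of $\B(1)$
has a density, so $\Sigma$ is positive definite.
\qed

\step{Step 3: killing.}
Now kill $X$ at rate $\lambda$ in real time, and define
\[
u_t(x)=\Eq_xe^{-\lambda S(t)},\qquad U=\int_0^\infty u_t\,dt,\qquad
w_\mu=1-\mu\int_0^\infty e^{-\mu t}u_t\,dt .
\]
Thus $w_\mu(x)$ is the probability of being killed before the $\mu$-alarm.
Define $\psi$ by $1/\psi(\lambda)=\Eh U$, which is the same as~(\ref{psi}). The
semigroup of the killed chain~$Y$ acts on the environments as a self-adjoint
semigroup in $L^2(\hat\Po)$. Let $\sigma$ be the spectral measure of the constant
function~$1$, so that $\Eh u_t=\int e^{-ty}\sigma(dy)$. Then
\begin{equation}\label{spec}
\kappa_\mu:=\mu\Eh w_\mu=\int\frac{\mu y}{\mu+y}\,\sigma(dy),\qquad
\Eh[U\mu w_\mu]=1-\frac{\kappa_\mu}\mu,\qquad
\frac1{\kappa_\mu}\le\frac1\psi+\frac1\mu .
\end{equation}
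The last inequality is Jensen's. The second formula needs $\Eh U^2<\infty$,
which is proved in the next lemma. From now on
\[
N=N(\lambda)=\kappa_1^{-1/2},
\]
which tends to infinity as $\lambda\to0$. Let $v(x)$ be the probability, starting
from~$\hat x$, of being killed before the $1$-alarm and before visiting
$B(x,\ell)^c$. It is determined by the environment in $B(x,\ell)$. Also
$v\le\hat w_1$, and $\E v=N^{-2}-O(N^{-\infty})$ by Lemma~\ref{exit}.

\begin{lm}\label{crude}
For small $\lambda$ we have $\Eh U^2\le N^4\ell^C$. Consequently,
$N^{-2}\ell^{-C}\le\kappa_\mu\le N^{-2}$ for $N^{-2}\le\mu\le1$.
\end{lm}

\step{Proof.}
The function $h=1-w_1$ solves $(\lambda\tau-L)h=\theta w_1$.
Applying~(\ref{id}) to the pair $g/h$, $h$, we get
\begin{equation}\label{ground}
\sum\hat w_1\hat g^2\le\En(g)+\lambda\sum\tau g^2
\end{equation}
for finitely supported~$g$. Let $t\ge N^2\ell^{3d+6}$ and $\ell_t=\ell(t)$, and
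define $v$ with $\ell_t$ in place of~$\ell$. Cover $B(2t)$ by cubes $q$ of volume
of order $N^2\ell_t^{d+2}$. Use Lemma~\ref{conc} with $t$ in place of~$N$, for
sums of $v$ over subcubes of side~$\ell_t$, with $b=\ell_t^d$ and $s=\ell_t$. It
shows that, with probability $1-O(t^{-\infty})$, we have $\sum_qv\ge1$ for all
these cubes and $\R_t$ occurs.

Since $d\ge2$, the effective resistance between two sites of a cube of side~$r$
with unit conductances is at most $C\log r$. So on this event
\[
\sum_q\hat g^2\le C|q|\Big(\ell_t^{2d+2}\D_q(\hat g)+\sum_qv\hat g^2\Big).
\]
Summing over $q$ and using (\ref{comp}) and (\ref{ground}), we obtain
\[
\|g\|_\theta^2\le CN^2\ell_t^{3d+4}\Big(\En(g)+\lambda\sum\tau g^2\Big)
\]
for $g$ supported in $B(t)$. Hence the probability that the killed walk survives
inside $B(t)$ up to $\Theta$-time $t$ is at most
$t^C\exp(-atN^{-2}\ell_t^{-3d-4})=O(t^{-\infty})$. Together with
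Lemma~\ref{exit} this gives $\Eh u_t=O(t^{-\infty})$. Finally,
$U^2\le2\int_0^\infty tu_t\,dt$ by Jensen's inequality. The bounds on
$\kappa_\mu$ follow from~(\ref{spec}).
\qed

Thus $\psi$ is positive. The semigroup of $X$ acts self-adjointly in
$L^2(\tau_0\Po)$, and $\theta/\tau$ belongs to this space by (a) and~(d).
By~(\ref{psi}), $1/\psi(\lambda)$ is the quadratic form of the resolvent
evaluated at $\theta/\tau$. So it is a Stieltjes function, and $\psi$ is a
complete Bernstein function. As $\lambda\to0$, the quantity
$\lambda/\psi(\lambda)$ tends to the squared norm of the projection of
$\theta/\tau$ on the invariant functions. These are constant by ergodicity, so
the limit is $1/\E\tau_0$.

\step{Step 4: the killing averages out.}
Fix a large constant $A$; constants $C$ appearing in exponents will not depend on
it. Take any $m\in[N\ell^{-A-1},N\ell^{-A}]$ and put
\[
\mu=m^{-2},\qquad w=w_\mu,\qquad\kappa=\kappa_\mu,\qquad V=\mu w-\kappa .
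\]
One may think of $\mu w$ as the killing rate smoothed on the scale~$m$. The next
lemma says that it is close to its mean in a negative Sobolev norm. Let
$\eta=(\log N)^{-1/2}$ if $d=2$, and $\eta=\ell^{-A/d}$ if $d\ge3$.

\begin{lm}\label{key}
Let $R$ be a power of $2$ with $\kappa^{-1/2}\le R\le N\ell^A$, and let $Q=Q_R$.
With probability $1-O(\ell^{-\infty})$, for all functions $G$,
\[
\Big(\sum_Q\hat VG\Big)^2\le\eta\kappa R^d\Big(\D_Q(G)+R^{-2}\sum_QG^2\Big).
\]
\end{lm}

\step{Proof.}
Let $M\in[\ell m,2\ell m)$ be a power of~$2$, and $s=(\log\log N)^2$, so that
$e^{-s}=O(\ell^{-\infty})$. Let $W'(x)$ be $\mu$ times the probability, starting
from $\hat x$, of being killed before the $\mu$-alarm and before visiting
$B(x,M)^c$. Then $W'\le\mu\hat w$, and $\E W'=\kappa-O(N^{-\infty})$ by
Lemma~\ref{exit}.

We first bound $\sum_qW'$ for a cube $q$ of side~$M$. For a finite set $q'$, let
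$w^{q'}$ be defined as $w$, but with the killing acting only in~$q'$. It solves
$(\mu\theta+\lambda\tau\1_{q'}-L)w^{q'}=\lambda\tau\1_{q'}$. By reversibility and
the Dirichlet principle,
\begin{equation}\label{cap}
\begin{split}
z_\mu(q')&:=\mu\sum\theta w^{q'}=\lambda\sum_{q'}\tau(1-w^{q'})\\
&\phantom{:}=\inf_g\Big\{\En(g)+\mu\sum\theta g^2+
\lambda\sum_{q'}\tau(1-g)^2\Big\},
\end{split}
\end{equation}
the infimum being over finitely supported~$g$. Divide the concentric cube $3q$ of
side $3M$ into cubes $q'$ of side~$r_0$. A union bound gives
$\sum_qW'\le\sum_{q'}z_\mu(q')$, and we estimate $z_\mu(q')$ in two ways.

First, take $g(x)=g_0(\|x^*-x_0\|)$ in~(\ref{cap}), where $x_0\in q'$ and $g_0=1$
on $[0,2r_0]$. If $d\ge3$, let $g_0$ decrease linearly to zero at $4r_0$. If
$d=2$, let $g_0(r)=\log^+(m/r)/\log(m/2r_0)$ for $r\ge2r_0$. By (c), and by (R2)
applied in dyadic annuli, on $\R_N$ we have
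\begin{equation}\label{polar}
z_\mu(q')\le\bar z,\qquad\mbox{where }\bar z=C/\log N\mbox{ if }d=2,\quad
\bar z=Cr_0^{d-2}\mbox{ if }d\ge3 .
\end{equation}
Second, $z_\mu(q')\le z_1(q')$ by~(\ref{cap}). By Lemma~\ref{exit}, $z_1(q')$ is
at most $\sum_{3q'}v$ plus a nonnegative error of expectation $O(N^{-\infty})$.
Now apply Lemma~\ref{conc} to the variables $\bar z\wedge\sum_{3q'}v$, whose
total mean is at most $CM^dN^{-2}$. With probability $1-O(\ell^{-\infty})$,
\begin{equation}\label{block}
\sum_qW'\le b:=C(M^dN^{-2}+s\bar z).
\end{equation}
Put $\eps=(\log N)^{-2/3}$ if $d=2$, and $\eps=\ell^{-A}$ if $d\ge3$. For large
$A$ and $N$,
\begin{equation}\label{small}
sb\le\eps m^{d-2}\le\kappa R^d .
\end{equation}

Subdivide $Q$ dyadically. Let $W=W'$ on the cubes of side $M$ that
satisfy~(\ref{block}), and $W=0$ on the others. Since $\mu/\kappa$ is bounded by
a power of~$\ell$, the mean of $\sum_qW$ is $\kappa'M^d$ with
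$\kappa'=\kappa(1-O(\ell^{-\infty}))$. Put $V'=W-\kappa'$. As
$0\le W\le\mu\hat w\le\mu$, Markov's inequality shows that
$\sum_Q(\hat V-V')^2\le\kappa R^{d-2}O(\ell^{-\infty})$ with probability
$1-O(\ell^{-\infty})$. So it is enough to prove the lemma for $V'$, with $\eta/4$
in place of~$\eta$.

By Lemma~\ref{conc} again, with probability $1-O(\ell^{-\infty})$ all dyadic
subcubes $q$ of $Q$ of side $r\ge M$ (their number is bounded by a power of
$\ell$) satisfy
\begin{equation}\label{dev}
\Big|\sum_qV'\Big|\le C\sqrt{sb\kappa r^d}+Csb .
\end{equation}
In particular, $\sum_QW\le C\kappa R^d$ by~(\ref{small}). Let $\Pi_r$ be the
averaging over the dyadic cubes of side~$r$, and $\|\cdot\|_2$ the norm of
$\ell^2(Q)$. We claim that, for all dyadic $r\le R$,
\begin{equation}\label{scales}
\|V'\|_2^2\le C\mu\kappa R^d,\qquad\|\Pi_rV'\|_2^2\le Csb\,r^{-d}\kappa R^d .
\end{equation}
The first bound holds because $W\le\mu$. If $\kappa r^d\ge sb$, then $r\ge M$,
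and the second bound follows from~(\ref{dev}). If $\kappa r^d<sb$, then the sum
of $W$ over every dyadic cube of side $r$ is at most $Csb$, by (\ref{block})
or~(\ref{dev}). So $\|\Pi_rW\|_2^2\le Csb\,r^{-d}\sum_QW$, and also
$\kappa'^2R^d\le sb\,r^{-d}\kappa R^d$. This proves~(\ref{scales}).

We conclude as in the multiscale Poincar\'e inequality of~\cite{AKM}. Take a
dyadic $r_1\asymp\eps^{1/d}m$ and write
\[
\langle V',G\rangle=\langle V',G-\Pi_{r_1}G\rangle+
\sum_{r_1\le r<R}\langle\Pi_rV',\Pi_rG-\Pi_{2r}G\rangle+
\langle\Pi_RV',G\rangle .
\]
We have $r_1\sqrt\mu\le C\eps^{1/d}$. For $r\ge r_1$, since $d\ge2$,
\[
r(sb\,r^{-d})^{1/2}\le\eps^{1/2}(m/r)^{d/2-1}\le C\eps^{1/d}.
\]
By (\ref{poinc}) and (\ref{scales}), each of the $O(\log\log N)$ terms is
therefore at most
$C\eps^{1/d}(\kappa R^d)^{1/2}(\D_Q(G)^{1/2}+R^{-1}\|G\|_2)$ in absolute value.
As $\eps^{2/d}(\log\log N)^2=o(\eta)$, the lemma follows.
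\qed

\begin{lm}\label{explaw}
As $\lambda\to0$ we have $\kappa/\psi(\lambda)\to1$ and
\[
\sup_{t\ge0}\big|\Eq_0e^{-\lambda S(t)}-e^{-t\psi(\lambda)}\big|\to0,
\qquad\hat\Po\mbox{-a.s.}
\]
\end{lm}

\step{Proof.}
The function $U$ is the increasing limit, over cubes $\Lambda$, of the solutions
of $(\lambda\tau-L)U_\Lambda=\theta$ in $\Lambda$ that vanish outside~$\Lambda$.
These satisfy $\En(U_\Lambda)\le\sum_\Lambda\theta U$. By stationarity and
Fatou's lemma, $\E\Gamma U\le2/\psi$. By~(\ref{spec}),
\[
\frac\kappa\psi=1-\frac\kappa\mu-\Eh[UV]
=1-\frac\kappa\mu-R^{-d}\,\E\sum_Q\hat U\hat V .
\]
Take $R\asymp N\ell^A$ in Lemma~\ref{key}, so that $R^{-2}\Eh U^2\le1/\kappa$. On
the exceptional event use $|V|\le\mu$ and Lemma~\ref{crude}. By~(\ref{comp}), the
last term is then bounded by $C\eta^{1/2}(1+\kappa/\psi)^{1/2}+o(1)$. Since
$\kappa/\mu\le\ell^{-2A}$, we get $\kappa/\psi\to1$. In particular,
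$\psi(0+)=0$.

Put $n=\kappa^{-1/2}$. By monotonicity in $\lambda$ and~$t$, it suffices to prove
that $u_{tn^2}(0)\to e^{-t}$ a.s., for fixed $t>0$ and along a sequence
$\lambda_j$ with $\psi(\lambda_j)=(1+\delta)^{-j}$, where $\delta>0$ is fixed.
Along this sequence $\log N\asymp j$. So we may discard events of probability
$O(\log^{-2}N)$.

We claim that $I(s)=\int_0^sV(Y_r)\,dr$ satisfies, $\hat\Po$-a.s.,
\begin{equation}\label{lln}
\sup_{s\le tn^2}|I(s)|\to0\quad\mbox{in $\Pq_0$-probability}.
\end{equation}
As $I(s)+\kappa s$ is nondecreasing, it is enough to treat $I(tn^2)$ for each
rational~$t$. Let $t_0=n^2/\log^3N$. By stationarity,
$\Eh\Eq_0|I(t_0)|\le2\kappa t_0$, and so $\Eq_0|I(t_0)|\le1/\log N$ outside an
event of probability $2\log^{-2}N$.

Now fix an integer $k\ge\sqrt t$, take a dyadic $R\in[kn,2kn)$, and put
\[
V_Q(z)=V(z)\,|\{x\in Q:\hat x=z\}|/\theta(z),\qquad z\in\G .
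\]
On $\R_N$ this function equals $V$ in $\G\cap B(R/4)$. Let $\cal L$ be the
generator of~$Y$. For $s'\le s\le R^2$, reversibility gives, as in~\cite{KV},
\[
\sum_z\theta(z)\,\Eq_z\Big(\int_0^{s'}V_Q(Y_r)\,dr\Big)^2\le
Cs\,\langle V_Q,(s^{-1}-{\cal L})^{-1}V_Q\rangle_\theta\le Cs\eta\kappa R^d .
\]
The last step uses the variational formula for the resolvent, Lemma~\ref{key}
and~(\ref{comp}). For $t_0\le s\le tn^2$, the Markov property, the
Cauchy--Schwarz inequality and (\ref{diag}) now yield
\[
\Eq_0\Big|\int_s^{s+s'}V_Q(Y_r)\,dr\Big|\le
Cs^{-d/4}(s\eta\kappa R^d)^{1/2}\le Ck^{d/2}\eta^{1/2}(\log N)^{3(d-2)/4}.
\]
The interval $[t_0,tn^2]$ is a union of $O(\log\log N)$ such intervals, and the
sum of these bounds tends to zero if $A$ is large. By Lemma~\ref{qip}, the
probability that $Y$ leaves $B(R/4)$ before time $tn^2$ is small for large~$k$.
This proves~(\ref{lln}).

By the definition of $w$, the generator of the killed chain maps $1-w$ to
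$-\mu w$. Hence, with $f(s)=e^{-\lambda S(s)+\kappa s}$,
\[
(1-w(Y_s))f(s)+\int_0^sf(r)(V+\kappa w)(Y_r)\,dr
\]
is a martingale. Stop it at time $tn^2$, or earlier if $|I|$ reaches a given
$\eps\in(0,1)$. The function $f$ and its total variation are bounded in terms
of~$t$, so integration by parts bounds $|\int fV|$ by $C_t\eps$. Also
$\int f\kappa w\le e^t(t+1)\kappa/\mu\to0$. Both $w(0)$ and $\Eq_0w(Y_{tn^2})$
have mean $\kappa/\mu\le\ell^{-2A}$, so they tend to zero a.s.\ along our
sequence. By optional stopping and~(\ref{lln}),
$\limsup|e^tu_{tn^2}(0)-1|\le C_t\eps$.
\qed

\step{Step 5: conclusion.}
For large $T$ let now $n=\psi(1/T)^{-1/2}$. Let $\delta_T(\omega)$ be the sum of
two terms. The first is the supremum over $\lambda\le T^{-1/2}$ of the quantity
in Lemma~\ref{explaw}. The second is the supremum over $n'\ge n$ of the bounded
Lipschitz distance between the laws of $Y_{n'^2\cdot}/n'$ and~$\B$. Then
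$\delta_T$ is bounded and decreases to zero $\hat\Po$-a.s. For $t>0$ and fixed
$k$ and $T_0$, (\ref{diag}), Lemma~\ref{qip} and the ergodic theorem give
\[
\limsup_{T\to\infty}\Eq_0\,\delta_T(Y_{tn^2})\le
\Pq\big[\|\B(1)\|\ge k\big]+Ck^{d/2}(\Eh\delta_{T_0}^2)^{1/2}.
\]
Letting $T_0\to\infty$ and then $k\to\infty$, we see that, on one set of full
measure,
\begin{equation}\label{transfer}
\Eq_0\,\delta_T(Y_{tn^2})\to0\quad\mbox{for all }t\ge0 .
\end{equation}

Fix $\omega$ in this set and a sequence satisfying~(\ref{sub}). Let $\Delta Y$
and $\Delta S$ be the increments over $[tn^2,(t+\eps)n^2]$. For
$\vartheta\in{\mathbb R}^d$ and $s>0$ put
$F_1=e^{{\rm i}\vartheta\cdot\Delta Y/n}$ and $F_2=e^{-s\Delta S/T}$.
By~(\ref{transfer}), their conditional expectations given the past converge in
$L^1$ to $e^{-\eps\vartheta\cdot\Sigma\vartheta/2}$ and $e^{-\eps\phi(s)}$.
Furthermore, $F_1F_2=F_1+F_2-1+(1-F_1)(1-F_2)$, and
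\[
\Eq_0|1-F_1|(1-F_2)\le\eps^{1/4}\Eq_0(1-F_2)+2\Pq_0[|1-F_1|>\eps^{1/4}]
\le O(\eps^{5/4})+o(1).
\]
So the conditional expectation of $F_1F_2$ equals
$\exp(-\eps(\frac12\vartheta\cdot\Sigma\vartheta+\phi(s)))$, up to an error whose
$L^1$ norm is $O(\eps^{5/4})+o(1)$. Multiply over short consecutive intervals and
let $\eps\to0$. We conclude that the finite-dimensional distributions of
$(n^{-1}Y_{n^2\cdot},\,T^{-1}S(n^2\cdot))$ converge to those of the independent
pair $(\B,\Sub)$, with $\Sub$ taking values in $[0,\infty]$. By stationarity this
holds $\Po$-a.s.\ from all starting points in~$\G$. Since $X$ reaches $\G$ in
finite time, it holds from the origin as well.

By Skorokhod's representation we may suppose that the first component converges
locally uniformly, and the second one at all rational times. Then
$n^{-2}\Theta(Tt)\to\Sub^{-1}(t)$ at every continuity point $t>0$ of $\Sub^{-1}$.
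If $\phi$ is unbounded, $\Sub$ is strictly increasing until it is killed. So
$\Sub^{-1}$ is continuous and the convergence is locally uniform. If $\phi$ is
bounded, $\Sub$ is a possibly killed compound Poisson process with absolutely
continuous jumps, and each fixed $t>0$ is a.s.\ a continuity point. By~(a), $X_s$
is within distance $D(Y_{\Theta(s)})$ of $Y_{\Theta(s)}$, and
$\max_{B(R)}D=o(R)$. This proves the statement for~$X$. Finally, $\xi(k)$ is the
position of $X$ at its $k$th jump, which occurs at time $k+o(k)$, so the same
argument applies to~$\xi$. The proof of Theorem~\ref{main} is complete.
\qed

\begin{rmk}\label{unique}
Suppose that, for some normalization $b(T)$, the finite-dimensional distributions
of $X(T\,\cdot)/b(T)$ or $\xi(T\,\cdot)/b(T)$ converge to those of a nonzero
process. Along any sequence satisfying~(\ref{sub}) this process must be
$kZ_\phi$ for some $k\in(0,\infty)$, because $Z_\phi(t)\ne0$ a.s. The Laplace
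transform of $t\mapsto\Eq|kZ_\phi(t)|^2$ is $k^2{\rm tr}\,\Sigma/(s\phi(s))$, and
$\phi(1)=1$. So $\phi$ does not depend on the sequence. Hence $\psi$ is regularly
varying at zero, and $\phi$ is a power.
\end{rmk}

\section{Proof of Theorem~\ref{perc}}

Here $c\ge1$ and $\tau\ge1$, so we take $\theta\equiv1$. Nash's inequality gives
$p_t(x,y)\le Ct^{-d/2}$ for all $x,y,t$ (see~\cite{BD}). Write $\C=\C(0)$, let
$\bar\C$ be the union of $\C$ and its neighbors, and let $e(\C)$ be the number of
edges inside~$\C$. Let $\A_k$ be the event that $|\C|=k$ and the origin is the
lexicographically first site of~$\C$. Put $\A=\bigcup_{k\ge1}\A_k$ and
$\pi_k=\Po[\A_k]=e^{-\zeta k+o(k)}$.

We first compare clusters of consecutive sizes, adapting the proof of the ratio
limit theorem in~\cite{Ma}. Call $z\in3\Z^d$ a {\it center\/} if
$B(z,1)\setminus\{z\}\subset\C$. Changing the state of a center changes $|\C|$ by
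one. It does not affect $\bar\C$, the set of centers, the other clusters, or the
event~$\A$. For a closed center $z$, let $\omega^z$ be the configuration with $z$
opened.

\begin{lm}\label{flip}
For every $\eps\in(0,1)$ there is $\delta>0$ such that the following holds for
all large~$k$. Let $H$ and $H'$ take values in $[e^{-\delta k},e^{\delta k}]$ on
$\A_k$ and $\A_{k+1}$, respectively. If $|H'(\omega^z)/H(\omega)-1|\le\eps$ for
all $\omega\in\A_k$ and all closed centers~$z$, then
\[
\E[H';\A_{k+1}]=(e^{-\zeta}+O(\eps))\,\E[H;\A_k].
\]
\end{lm}

\step{Proof.}
Let $n_0$ and $n_1$ be the numbers of closed and open centers. We use Madras's
pattern theorem \cite[Theorem 2.1 and Proposition 3.1]{Ma} for site animals with
the percolation weights. It states that, for some $a>0$ and all large~$k$, the
probability that $\A_k$ occurs and $\C$ contains fewer than $ak$ cubes of side
$5$ is at most $e^{-(\zeta+a)k}$. Each such cube contains a center. So, with a
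smaller~$a$, we have $n_0+n_1\ge ak$ outside an exponentially small fraction
of~$\A_k$.

Give each possible value of $\C$ on $\A$ the weight $e^{\zeta|\C|}$ times its
probability. The clusters of size at most $2k$ have total weight $e^{o(k)}$.
Under these weights, if the cluster minus its centers is given, the centers are
open independently with probability $p'=pe^\zeta/(pe^\zeta+1-p)$. By Hoeffding's
inequality, $n_1/(n_0+n_1)$ is therefore as close to $p'$ as we wish, outside an
exponentially small fraction of~$\A_k$. Off this exceptional set, $n_1\ge1$ and
$\frac p{1-p}\frac{n_0}{n_1+1}=e^{-\zeta}+O(\eps)$. Now
\[
\E[H';\A_{k+1},\,n_1\ge1]=\frac p{1-p}\,
\E\Big[\frac1{n_1+1}\sum_zH'(\omega^z);\A_k\Big],
\]
where the sum runs over the closed centers. If $\delta$ is small, the exceptional
sets contribute a negligible amount to both sides.
\qed

Let $\tau^\C_x$ be the sum of the conductances of those edges at $x$ that have an
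endpoint in~$\C$. On $\A_k$, the mass of the trap is
\begin{equation}\label{mass}
\m:=\sum_x\tau^\C_x=2e(\C)e^{2\beta k}+O(ke^{\beta k}),\qquad k-1\le e(\C)\le dk .
\end{equation}
No edge touches two clusters, so $\E\tau_0=\E[\m;\A]+O(1)$. This is finite for
$\beta<\beta_c$ and infinite for $\beta>\beta_c$. Take $m=N\ell^{-A-1/2}$ in
Step~4. Since $\kappa_1$ is concave in $\lambda$, the same $\mu=m^{-2}$ is
admissible for $s\lambda$, for any fixed $s>0$. Define
\[
\Cap=\inf\Big\{\En(g)+\mu\sum g^2:\ g=1\mbox{ on }\bar\C\Big\},\qquad
\K=\Cap\wedge\ell^{d+1},\qquad H_\lambda=\frac{\lambda\m\K}{\lambda\m+\K}.
\]
Note that $\K$ is not affected by the states of the centers. Nash's bound gives
$\K\ge a/\log N$, and $N^2\le C/\lambda$ because $\tau\ge1$. On $\A_k$, either
$e^{2\beta k}\le\lambda^{-1/2}$, in which case $\lambda\m\le\K$ for small
$\lambda$, or $k\ge a\log N$. In both cases, for $k\ge2$,
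\begin{equation}\label{poly}
k^{-C}\le H_\lambda/(1\wedge\lambda e^{2\beta k})\le k^C .
\end{equation}
The next lemma says that the traps contribute to $\psi$ additively.

\begin{lm}\label{isol}
If $\E\tau_0=\infty$, then for fixed $s>0$ and $k_0\ge1$,
\[
\psi(s\lambda)\sim\sum_{k\ge k_0}\E[H_{s\lambda};\A_k],\qquad\lambda\to0 .
\]
\end{lm}

\step{Proof.}
We write $\lambda$ for $s\lambda$. By Theorem~\ref{main} and Lemmas~\ref{crude}
and~\ref{explaw}, terms of order $\lambda$ or $O(N^{-\infty})$ are
$o(\psi(\lambda))$. In particular, clusters of bounded size are negligible, and
we may take $k_0$ large.

Attach to each cluster a Poisson process of marks, of rate $\lambda\tau_x^\C$ in
the time of~$Y$ while the walk is at~$x$. Killing occurs at the first mark, or
else because of the edges with two closed ends, whose total rate is at most
$2d\lambda$. Let $w^\C(x)$ and $w'(x)$ be the probabilities of a mark before the
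$\mu$-alarm, coming from $\C$ and from the other clusters, respectively. Put
$z=\mu\sum w^\C$; it is given by~(\ref{cap}) with $\tau^\C$ in place of
$\tau\1_{q'}$. A union bound gives $\kappa\le\E[z;\A]+2d\lambda$. On the other
hand, consider for each cluster the event that it has a mark before the alarm,
and that no other cluster has one between its first mark and the alarm. These
events are disjoint. By the strong Markov property and stationarity,
\begin{equation}\label{lower}
\kappa\ge\E\big[z\,(1-\max\nolimits_{\bar\C}w');\A\big].
\end{equation}

If $e^{\beta|\C|}>K$, then $\bar\C$ lies in one hole. Using the indicator of this
hole as a test function, we get $z\le\Cap\le CD(0)^d$; also $z\le\lambda\m$. In
the same way, the Green function $G_\mu=\int e^{-\mu t}p_t\,dt$ satisfies
$G_\mu(y,y)\ge G_1(y,y)\ge aD(y)^{-d}$. Since
$w_1(0)\ge\lambda\tau_0G_1(0,0)/(1+\lambda\tau_0G_1(0,0))$, it follows that
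\[
\rho:=\E[1\wedge\lambda\tau_0]\le\ell^CN^{-2}.
\]

Let $\tau'_y=\tau_y-\tau^\C_y$. Starting from $x$, the probability that another
cluster has a mark at $y$ before the alarm is at most
$G_\mu(x,y)\lambda\tau'_y/(1+\lambda\tau'_yG_\mu(y,y))$. On $\R_N$, Nash's bound
and (R3) give $G_\mu(x,y)\le\ell^C(1+\|x-y\|)^{2-d}$ for $x,y\in B(N)$.
By~(R3) again, on $\R_N$,
\[
\max_{\bar\C}w'\le\ell^C\sum_{y\in B(\ell^2m)}(1+\|y\|)^{2-d}
(1\wedge\lambda\tau'_y)+O(N^{-\infty}).
\]
Given $\C$, the sites outside $\bar\C$ are independent, and $\tau'_y$ is
stochastically dominated by the unconditioned~$\tau_y$. Also
$\E[1\wedge\lambda\m;\A]\le C\rho$, because a site is adjacent to at most $2d$
clusters. Therefore
\[
\E\big[z\max\nolimits_{\bar\C}w';\A\big]\le
\ell^Cm^2\rho^2+O(\lambda)+O(N^{-\infty})=o(\kappa)
\]
if $A$ is large. With~(\ref{lower}), this shows that $\kappa\sim\E[z;\A]$.

It remains to compare $z$ with $H_\lambda$ on $\A_k$, $k\ge k_0$. We may assume
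that $D(0)\le\ell$, so that $\K=\Cap$. Multiples of the minimizer for $\Cap$,
used as test functions, show that $z\le H_\lambda$. Conversely,
\[
z=\mu\sum w^\C\ge\K\min_{\bar\C}w^\C,\qquad
z=\lambda\sum\tau^\C(1-w^\C)\ge\lambda\m\big(1-\max_{\bar\C}w^\C\big).
\]
So $z\ge(1-{\rm osc})H_\lambda$, where osc is the oscillation of $w^\C$
on~$\bar\C$. The edges touching $\C$ have conductance at least $e^{\beta k}$, and
$\En(w^\C)\le z\le k^C$ by~(\ref{poly}). Thus
${\rm osc}^2\le k^Ce^{-\beta k}$, which is small for large~$k_0$.
\qed

\step{Proof of parts (i) and (ii).}
If $\E\tau_0<\infty$, then $\alpha=1$, and (\ref{ratio}) holds because
$\psi(\lambda)\sim\lambda\E\tau_0$. Otherwise $\beta\ge\beta_c$, so
$2\beta\alpha=\zeta$. Put $\lambda'=e^{-2\beta}\lambda$. By~(\ref{mass}),
$H_{\lambda'}(\omega^z)=(1+O(1/k))H_\lambda(\omega)$ on~$\A_k$. In view
of~(\ref{poly}), Lemma~\ref{flip} applies to $H_\lambda$ and $H_{\lambda'}$, both
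divided by $1\wedge\lambda e^{2\beta k}$. It gives
\[
\E[H_{\lambda'};\A_{k+1}]=(e^{-\zeta}+O(\eps))\,\E[H_\lambda;\A_k]
\]
for all $k\ge k_0(\eps)$, uniformly in small~$\lambda$. Summing over $k$ and
using Lemma~\ref{isol}, we obtain~(\ref{ratio}).

Hence every limit in~(\ref{sub}) satisfies
$\phi(e^{2\beta}s)=e^{2\beta\alpha}\phi(s)$, and is unbounded. If $\alpha=1$, the
nonincreasing function $\phi(s)/s$ is multiplicatively periodic, so $\phi(s)=s$.
Both parts now follow from Theorem~\ref{main}.

\step{Proof of part (iii).}
Let $d=2$ and $\beta>\beta_c$. We first show that the capacity of a deep trap is
asymptotically deterministic. Let $\Pi$ be the averaging over squares of side
about $\eps\sqrt t$. As in Lemma~\ref{heat},
\[
p_{2t}(0,0)=\|p_t(0,\cdot)\|_2^2=\|\Pi p_t(0,\cdot)\|_2^2+O(\eps^2/t).
\]
With Lemma~\ref{qip} and Nash's bound, this shows that $tp_t(0,0)$ converges
a.s.\ to a constant $c_*>0$. So $G_\mu(0,0)\sim c_*\log(1/\mu)$ a.s.

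Join every site to a cemetery by an edge of conductance~$\mu$, and let
${\rm Res}(F)$ be the effective resistance between a set $F$ and the cemetery.
Then ${\rm Res}(\{0\})=G_\mu(0,0)$ and ${\rm Res}(\bar\C)=1/\Cap$. For
$0\in F\subset B(3\ell)$ we have
\[
{\rm Res}(B(3\ell))\le{\rm Res}(F)\le{\rm Res}(B(3\ell))+C\log\ell,
\]
since a unit flow out of $B(3\ell)$ can be fed from the origin by a flow inside
the ball of energy at most $C\log\ell$. Now condition on any value of $\C$ with
$|\C|=O(\log N)$. Couple this configuration with an unconditioned one that agrees
with it outside~$\bar\C$. With probability tending to one, the two sets of
conductances agree on all edges not contained in $B(3\ell)$. Therefore, uniformly
over such values of~$\C$,
\begin{equation}\label{cap2}
c_*\log(1/\mu)\,\K\to1\quad\mbox{in conditional probability.}
\end{equation}
Also, $\K\le C/\log N$ on $\R_N$, by the test function used for~(\ref{polar}).

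Let $\nu_k$ be the law of $e(\C)/k$ given~$\A_k$. Fix a sequence of $k$'s along
which $\nu_k$ converges weakly to a probability measure $\nu$ on $[1,2]$. This
choice does not involve~$\beta$. Apply Lemma~\ref{flip} to positive continuous
functions of $e(\C)/|\C|$. It shows that $\pi_{k+1}/\pi_k\to e^{-\zeta}$, and
that $\nu_{k+j}\to\nu$ along our sequence for each $j\in\Z$.

Take $\lambda=\lambda_k=k^{-2}e^{-2\beta k}$. By~(\ref{ratio}),
$\log(1/\mu)\sim\zeta k$. By Lemma~\ref{isol}, (\ref{mass}) and~(\ref{cap2}),
along our sequence, with $b=2c_*\zeta$,
\begin{equation}\label{limit}
\frac{c_*\zeta k}{\pi_k}\,\psi(s\lambda_k)\to
\sum_{j\in\Z}e^{-\zeta j}\int\frac{bsye^{2\beta j}}{1+bsye^{2\beta j}}\,\nu(dy).
\end{equation}
Here the $j$th term comes from~$\A_{k+j}$. Passing to the limit under the sum is
justified by $0<\zeta<2\beta$ and $\pi_{k+1}/\pi_k\to e^{-\zeta}$, together with
the bound $H_{s\lambda}\le s\lambda\m\wedge(C/k)$ on~$\R_N$. The complement of
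$\R_N$ is negligible, since $\pi_k=N^{-2+o(1)}$.

Suppose that a nonzero scaling limit exists. By Remark~\ref{unique}
and~(\ref{ratio}), the right-hand side of~(\ref{limit}) is a multiple
of~$s^\alpha$. A Stieltjes transform determines its measure, so
$\sum_je^{-\zeta j}\nu(e^{-2\beta j}dx)$ is a multiple of $x^{-1-\alpha}dx$ on
$(0,\infty)$. Integrate $x^{(\zeta+2\pi{\rm i})/(2\beta)}$ over $[1,e^{2\beta})$
against both measures. The second integral vanishes, and so
\[
\int y^{(\zeta+2\pi{\rm i})/(2\beta)}\,\nu(dy)=0 .
\]
The left-hand side is an entire function of $1/\beta$, equal to $1$ at the
origin. It has finitely many zeros in $[0,1/\beta_c]$, and this proves
part~(iii).
\qed

\end{document}
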